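# Charming penguins and quark masses in the extraction of γ from B → PP decays

Claude

*Autonomous unpublished manuscript*

**Abstract**

A sum rule for six $B^0\to PP$ decays is derived which gives $\gamma$ in closed form for charming penguins of any size and phase. It removes quark-mass effects through first order, including the isospin breaking in penguin matrix elements that existing analyses omit. The remaining strong-interaction error is of order $(m_d-m_u)m_s/\Lambda^2$. Flavour symmetry alone cannot improve on this order in strangeness-conserving decays. Electromagnetic corrections beyond the leading electroweak penguins are not treated.

## 1 Introduction

Żenczykowski [1] found that charming penguins [2] of short-distance size can lower the angle $\gamma$ fitted to the $B\to PP$ branching ratios by $10^\circ$–$15^\circ$. Since these amplitudes are hard to calculate, one would like to know how completely they can be eliminated. The answer is controlled by two parameters,

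$$
m=\frac{m_s-m_d}{\Lambda},\qquad \delta=\frac{m_d-m_u}{\Lambda},\qquad \frac{\delta}{m}\approx0.027,
$$

where $\Lambda$ is a hadronic scale.

Recent global fits leave the penguins free, but either assume SU(3) or model its breaking [3]. A value of $\gamma$ obtained from SU(3) has an error of order $m$. For example, the U-spin result $\gamma=(65^{+7}_{-5})^\circ$ of ref. [4] becomes $(65^{+11}_{-7})^\circ$ when 20% breaking is allowed.

The cleanest $B\to PP$ method is the isospin analysis of Gronau and London [5], corrected for electroweak penguins [6]. For known $\beta$ it gives $\gamma$ up to terms of order $\delta/m$, which come from $\pi^0$–$\eta$–$\eta'$ mixing [7]. Gronau and Zupan [8] bounded these terms by $1.4^\circ$ and showed how to measure them. Gardner [9] estimated a further error of $0.4^\circ$ from the $\Delta I=5/2$ amplitude. Later studies of mixing include refs. [10, 11].

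The mass difference also enters the decay matrix elements directly, at order $\delta$. This effect was listed as unconstrained in ref. [12], and we know of no method that removes it.

Here we remove both the $\delta/m$ and the $\delta$ terms, leaving an error of order $\delta m$. We then show that this order is optimal. Our assumptions are:

- the Standard Model effective Hamiltonian, with $\beta$ known;
- the usual expansion of hadronic matrix elements in quark-mass differences about an SU(3)-symmetric point, kept to linear order in $\delta$;
- neglect of electromagnetic effects other than the operators $Q_{9,10}$.

The main result, Eq. (15), does not rely on factorization, the OZI rule, small annihilation amplitudes or small strong phases.

Several ingredients are known. Charles [13] expressed penguin moduli through observables and the weak phase. Ref. [14] used the mixing-induced $\pi^0\pi^0$ asymmetry to allow for $\Delta I=5/2$ terms, and ref. [8] noted, for $B\to\rho\pi$, the advantage of imposing isospin on penguins only. The connection between isospin and SU(3) breaking goes back to Coleman and Glashow [15]. Other sum rules protected against first-order breaking are given in refs. [16].

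## 2 Short-distance amplitudes and penguin rates

Let $\lambda_q=V_{qb}^*V_{qd}$. For the current-current operators with $u$ quarks put $Q_\pm=(Q_2\pm Q_1)/2$ and $C_\pm=C_2\pm C_1$. Let $O_c$ denote the charm current-current operators together with their coefficients. It is an SU(3) triplet, and its matrix elements are the charming penguins, including all rescattering.

Up to triplets, the Fierz identities give $Q_9=\frac32Q_1$ and $Q_{10}=\frac32Q_2$ [6]. Using CKM unitarity, the $\bar b\to\bar d$ Hamiltonian is therefore proportional to

$$
\lambda O_T+\lambda_tO_P,\qquad \lambda=\lambda_u+\kappa\lambda_t,\qquad 
\kappa=-\frac32\,\frac{C_9+C_{10}}{C_1+C_2}\approx0.013, \tag{1}
$$

where

$$
O_T=C_+Q_++C_-Q_--O_c,\qquad O_P=-(1-\kappa)O_c+O_3+\kappa'Q_- . \tag{2}
$$

Here $O_3$ collects the remaining triplets, and $\kappa'=-\kappa C_--\frac32(C_{10}-C_9)$ is of order $\kappa$. The operator $O_P$ has pure $\Delta I=1/2$.

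The sine rule gives $\lambda\propto e^{i\gamma}\sin\beta+\kappa e^{-i\beta}\sin\gamma$. Hence the phase $\tilde\gamma=\arg\lambda$ determines $\gamma$ through

$$
\cot\gamma=(1-\kappa)\cot\tilde\gamma-\kappa\cot\beta . \tag{3}
$$

All final states used below are CP-even. We write their $B^0$ and $\bar B^0$ amplitudes as

$$
A_f=e^{i\tilde\gamma}T_f+\frac{e^{-i\beta}P_f}{\sin(\beta+\tilde\gamma)},\qquad
\bar A_f=e^{-i\tilde\gamma}T_f+\frac{e^{i\beta}P_f}{\sin(\beta+\tilde\gamma)} . \tag{4}
$$

Up to channel-independent factors, $T_f$ and $P_f$ are the matrix elements of $O_T$ and $O_P$. With phase space divided out, the observables are

$$
{\cal B}_f=\frac{|A_f|^2+|\bar A_f|^2}{2},\quad 
C_f=\frac{|A_f|^2-|\bar A_f|^2}{2{\cal B}_f},\quad
R_f+iS_f=\frac{e^{-2i\beta}\bar A_fA_f^*}{{\cal B}_f},
$$

with $R_f=\pm(1-C_f^2-S_f^2)^{1/2}$. For a trial phase $\phi$ define

$$
W_f(\phi)=\tfrac14\left|e^{-i\phi}A_f-e^{i\phi}\bar A_f\right|^2
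=\tfrac12{\cal B}_f\left[1-R_f\cos2(\phi+\beta)+S_f\sin2(\phi+\beta)\right]. \tag{5}
$$

This function is measurable up to the sign of $R_f$. At the true phase, Eq. (4) gives

$$
W_f\equiv W_f(\tilde\gamma)=|P_f|^2,\qquad 0\le W_f\le{\cal B}_f . \tag{6}
$$

Any relation among the penguin rates $W_f$ is thus an equation for $\tilde\gamma$. The amplitudes $T_f$, including their $\Delta I=5/2$ parts, cancel from it exactly.

In the isospin limit the relation is $2W_{00}=W_{+-}$, where the subscripts denote $\pi^0\pi^0$ and $\pi^+\pi^-$. Corrections to it involve phases between different final states, which cannot be observed. We have to express these corrections through moduli alone.

## 3 Quark-mass effects and charming penguins

Represent the octet mesons by traceless matrices $X,Y$. In particular,

$$
\pi_3=\mathrm{diag}(1,-1,0)/\sqrt2,\qquad \eta_8=\mathrm{diag}(1,1,-2)/\sqrt6 .
$$

A triplet operator carries a flavour vector $v$ pointing in the $d$ direction. Together with the flavour vector of the $B^0$ it forms the matrix $E=\mathrm{diag}(0,1,0)$. A multiple of the identity in the mass matrix only redefines the coefficients of the expansion, so we may take

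$$
M=\mathrm{diag}(-\delta,0,m).
$$

The penguin amplitude is an SU(3) invariant, linear in $E$ and symmetric in $X,Y$. Such invariants are sums of products of traces. Since $EM=ME=0$, the general form through first order is

$$
\begin{aligned}
P(X,Y)={}&p\,\mathrm{tr}\,E\{X,Y\}+p_A\,\mathrm{tr}\,XY
+b_1\,\mathrm{tr}\,E(XMY+YMX)\\
&+b_2\,\mathrm{tr}\,M\{X,Y\}
+b_3\,(\mathrm{tr}\,EX\;\mathrm{tr}\,MY+\mathrm{tr}\,EY\;\mathrm{tr}\,MX).
\end{aligned} \tag{7}
$$

The five coefficients are arbitrary complex numbers. First-order mixing with the singlet meson is included in $b_3$. In particular, Eq. (7) covers every complex value of the charm-to-top penguin ratio $\zeta$ of ref. [1].

The term $\kappa'Q_-$ also has this form. Its flavour tensor is $v^iU^j_k-v^jU^i_k$, with

$$
U=\mathrm{diag}(1,0,0)=\frac{m\,\mathbf 1-mE-M}{m+\delta}.
$$

The identity matrix gives a triplet, and $E$ gives zero by antisymmetry. The matrix $M$ gives an invariant linear in $v$ and $M$, which shifts the $b_i$ by $O(\kappa/m)$. We count $\kappa$ as $O(m)$, although it is numerically much smaller.

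**Table 1.** Coefficients in Eq. (7). The last four rows are needed only at $\delta=0$.

| $X,Y$ | $p$ | $p_A$ | $b_1$ | $b_2$ | $b_3$ |
|---|---|---|---|---|---|
| $\pi^+\pi^-$ | 1 | 1 | $-\delta$ | $-\delta$ | 0 |
| $\pi_3\pi_3$ | 1 | 1 | 0 | $-\delta$ | $\delta$ |
| $K^0\bar K^0$ | 1 | 1 | $m$ | $m$ | 0 |
| $K^+K^-$ | 0 | 1 | 0 | $m$ | 0 |
| $\pi_3\eta_8$ | $-1/\sqrt3$ | 0 | 0 | 0 | $m/\sqrt3$ |
| $\eta_8\eta_8$ | $1/3$ | 1 | 0 | $4m/3$ | $-2m/3$ |

The physical pion is $\pi^0=\pi_3+\epsilon\eta_8$. At first order the meson mass splittings are proportional to $\mathrm{tr}\,M\{X,Y\}$, so that

$$
\omega\equiv\frac{4\epsilon}{\sqrt3}=\frac{\delta}{m}\,[1+O(m)]. \tag{8}
$$

Below, $\epsilon$ is the actual $\pi^0$–$\eta$ mixing angle, including its $O(m)$ correction. It is an input from light-meson physics.

Denote the amplitudes for physical mesons by

$$
\begin{gathered}
a=P(\pi^+,\pi^-),\qquad z=P(\pi^0,\pi^0),\qquad k=P(K^0,\bar K^0),\\
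n=P(K^+,K^-),\qquad e=-\sqrt3\,P(\pi^0,\eta),\qquad h=P(\eta,\eta).
\end{gathered}
$$

Allowing for identical particles, their squared moduli are, in the same order,

$$
W_{+-},\quad 2W_{00},\quad W_{K^0\bar K^0},\quad W_{K^+K^-},\quad 3W_{\pi^0\eta},\quad 2W_{\eta\eta}.
$$

At $\delta=0$, Table 1 gives

$$
k-a=O(m),\qquad a-e-n=O(m), \tag{9}
$$

$$
3h=2e+4n-a+O(m^2), \tag{10}
$$

$$
k-n-e=m(b_1+b_3)+O(m^2). \tag{11}
$$

Because $O_P$ has $\Delta I=1/2$, the difference $P(\pi_3,\pi_3)-a$ vanishes at $\delta=0$ to all orders in $m$. By Table 1 it therefore equals $\delta(b_1+b_3)+O(\delta m)$. The same combination $b_1+b_3$ appears in Eq. (11). Adding the mixing term, we obtain

$$
z-a=\frac{\delta}{m}(k-n-e)-\frac{2\epsilon}{\sqrt3}\,e+O(\delta m). \tag{12}
$$

The first term is the one absent from analyses of mixing. For instance, $b_1$ contributes to it while leaving every $\pi\eta$ and $\pi\eta'$ amplitude unchanged at $\delta=0$.

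Since $k-n-e=O(m)$, we may replace $\delta/m$ by $\omega$ in Eq. (12). To linear order in $\delta$,

$$
|z|^2-|a|^2=\omega\,\mathrm{Re}\left[(2k-2n-3e)a^*\right]+O(\delta m). \tag{13}
$$

The amplitudes on the right may be evaluated at $\delta=0$. For any four complex numbers,

$$
\begin{aligned}
\mathrm{Re}\left[(2k-2n-3e)a^*\right]={}&|k|^2+2|n|^2-|e|^2-\tfrac34|a|^2-\tfrac14|2e+4n-a|^2\\
&-|k-a|^2+2|a-e-n|^2,
\end{aligned} \tag{14}
$$

as one verifies by expanding the squares. By Eq. (9), the second line is $O(m^2)$. By Eq. (10), the last term of the first line is $-\frac94|h|^2+O(m^2)$. All unobservable phases have disappeared, and we arrive at the sum rule

$$
\boxed{\;2W_{00}-W_{+-}=\omega\left[W_{K^0\bar K^0}+2W_{K^+K^-}-3W_{\pi^0\eta}-\tfrac92W_{\eta\eta}-\tfrac34W_{+-}\right]+O(\delta m)\;} \tag{15}
$$

The remainder is $\delta m$ times a quantity quadratic in the penguin amplitudes.

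To solve for the weak phase, write Eq. (15) as $\sum_fw_fW_f(\tilde\gamma)=0$, with $w_{00}=2$, and put

$$
N=\sum_fw_f{\cal B}_f,\qquad Z=\sum_fw_f{\cal B}_f(R_f+iS_f).
$$

By Eq. (5), the sum equals $\frac12[N-\mathrm{Re}(Ze^{2i(\tilde\gamma+\beta)})]$. Thus

$$
\tilde\gamma=-\beta-\tfrac12\arg Z\pm\tfrac12\arccos\frac{N}{|Z|}\pmod{180^\circ}, \tag{16}
$$

and $\gamma$ follows from Eq. (3). As in the isospin analysis, discrete ambiguities remain.

The slope of the sum at either root has modulus $(|Z|^2-N^2)^{1/2}$. Provided the two roots are distinct, the error on $\gamma$ is therefore $O(\delta m)$. They are well separated for the realistic values used in Section 4.

The numerical coefficients in the bracket of Eq. (15) are unique. Indeed, the difference of two such brackets would vanish through first order in $m$. It cannot contain $|k|^2$, because $b_1$ enters only $k$. By Eq. (10), the rest is a quadratic form in $a,e,n$ which vanishes, with its first derivatives, on the plane $a=e+n$. It must then be a multiple of $|a-e-n|^2$. But its cross terms come only from $|2e+4n-a|^2$ and have the wrong proportions, so all its coefficients are zero.

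Finally, the order of the remainder cannot be improved. The argument applies reparametrization invariance [17] to the mass expansion. In every $\Delta S=0$ channel, the matrix element of $O_T$ is an invariant ${\cal T}(U)$, linear in $v$ and $U$. (Its triplet part may be multiplied by $\mathrm{tr}\,U=1$.) Now

$$
M^2-mM=\delta(m+\delta)\,U. \tag{17}
$$

Consequently $\delta(m+\delta){\cal T}(U)={\cal T}(M^2-mM)$ involves only the spurions $v$ and $M$. It is an allowed second-order term in the penguin amplitude.

Adding this term to $\langle O_P\rangle$ with a real coefficient $\xi$ is the same as replacing $\lambda$ by $\lambda+\xi\delta(m+\delta)\lambda_t$ in all $\Delta S=0$ amplitudes, and likewise in their CP conjugates. The moduli of CKM factors can be absorbed into the unknown matrix elements. All rates and asymmetries are then those of the original penguin, with the weak phase shifted by

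$$
\Delta\tilde\gamma\simeq-\xi\,\delta m\left|\frac{\lambda_t}{\lambda}\right|\sin(\beta+\tilde\gamma). \tag{18}
$$

No analysis of $\Delta S=0$ decays which leaves the SU(3) coefficients free can distinguish the two cases. Eq. (15) therefore attains the best possible order for this class of methods.

## 4 η–η′ mixing and the size of the corrections

The $\eta$–$\eta'$ mixing angle $\theta$ is formally $O(m)$, but it is close to $-20^\circ$. Moreover, the singlet penguin fitted in ref. [1] is half as large as the ordinary one. For numerical use we therefore give a form of the sum rule which keeps these effects to all orders. Put

$$
\eta=\eta_8\cos\theta-\eta_1\sin\theta,\quad 
\eta'=\eta_8\sin\theta+\eta_1\cos\theta,\quad
\pi^0=\pi_3+\epsilon\eta+\epsilon'\eta',
$$

and define $x=-P(\pi^0,\eta)$, $x'=-P(\pi^0,\eta')$ and

$$
c=\frac{\cos\theta-\sqrt2\sin\theta}{\sqrt3},\quad g=\sqrt3\cos\theta,\quad 
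r=-\frac{2\epsilon'}{\sqrt3\sin\theta},\quad \sigma=\epsilon+\frac{rg}{2}.
$$

Consider first nonet matrices $X,Y$, with the $p$, $p_A$ and $b_1$ terms of Eq. (7) and a singlet penguin $s\,(\mathrm{tr}\,EX\;\mathrm{tr}\,Y+\mathrm{tr}\,EY\;\mathrm{tr}\,X)$. This model contains the penguin amplitudes of ref. [8]. At $\delta=0$ it gives

$$
a-n=p,\qquad x=cp+\frac{s\,\mathrm{tr}\,\eta}{\sqrt2},\qquad h=c^2p+p_A+\sqrt2\,cs\,\mathrm{tr}\,\eta,
$$

together with $x\cos\theta+x'\sin\theta=p/\sqrt3$. Hence, for any $\theta$,

$$
h=2cx-c^2a+(1+c^2)n,\qquad \sqrt3\,x'\sin\theta=a-n-gx . \tag{19}
$$

Eliminating $x'$ from $z-a=-2\epsilon x-2\epsilon'x'+\delta b_1$ gives

$$
z-a=-2\epsilon x+r(a-n-gx)+\frac{\delta}{m}(k-a). \tag{20}
$$

After dropping $(\delta/m)|k-a|^2=O(\delta m)$, we find

$$
2W_{00}-W_{+-}=-4\sigma\,\mathrm{Re}(xa^*)-2r\,\mathrm{Re}(na^*)+2rW_{+-}+\frac{\delta}{m}(W_{K^0\bar K^0}-W_{+-}). \tag{21}
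$$

Next take the squared moduli of the two relations (19), and subtract $u=2c(1+c^2)/g$ times the second from the first. The term $\mathrm{Re}(xn^*)$ cancels, leaving

$$
\begin{aligned}
4c\,\mathrm{Re}(xa^*)={}&2W_{\eta\eta}+(ug^2-4c^2)W_{\pi^0\eta}-3u\sin^2\!\theta\;W_{\pi^0\eta'}+(u-c^4)W_{+-}\\
&+[u-(1+c^2)^2]W_{K^+K^-}-2[u-c^2(1+c^2)]\,\mathrm{Re}(na^*).
\end{aligned} \tag{22}
$$

Eqs. (21) and (22) also hold for the general amplitudes of Section 3, with errors $O(\delta m)$ and $O(m^2)$ respectively. To see this, note the following.

- The singlet admixture in an octet state $X$ is proportional to $\mathrm{tr}\,MX$ at first order. This gives $r=(\delta/m)[1+O(m)]$ (cf. ref. [18]). With Eq. (9) and $g=\sqrt3+O(m^2)$, Eq. (20) then agrees with Eq. (12).
- At $c=1/\sqrt3$ the first relation (19) is Eq. (10). Its derivative with respect to $c$ is $2[x-c(a-n)]=O(m)$, and $c-1/\sqrt3=O(m)$. It therefore holds up to $O(m^2)$.
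- Both sides of the second relation (19) are $O(m)$, and only their squared moduli enter Eq. (22).

The model thus serves only to resum a class of higher-order terms.

We take $\sin\theta=-1/3$, $\epsilon=0.017$ and $\epsilon'=0.004$, as in refs. [8, 19]. Then $c^2=2/3$, $u=5/3$, $r=0.0139$ and $\sigma=0.0283$, and the two equations combine to

$$
\begin{aligned}
2W_{00}-W_{+-}={}&-0.042\,W_{+-}+0.027\,W_{K^0\bar K^0}+0.039\,W_{K^+K^-}-0.062\,W_{\pi^0\eta}\\
&+0.019\,W_{\pi^0\eta'}-0.069\,W_{\eta\eta}+0.011\,\mathrm{Re}(na^*).
\end{aligned} \tag{23}
$$

The one remaining interference term obeys $|\mathrm{Re}(na^*)|\le({\cal B}_{K^+K^-}W_{+-})^{1/2}$.

The following numbers are an illustration, not a fit. We use the rounded values of Table 2, which are close to the world averages [20]. Their errors and the small phase-space differences are ignored.

**Table 2.** Illustrative inputs. Here and below, rates are in units of $10^{-6}$.

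| | $\pi^+\pi^-$ | $\pi^0\pi^0$ | $K^0\bar K^0$ | $K^+K^-$ | $\pi^0\eta$ | $\pi^0\eta'$ |
|---|---|---|---|---|---|---|
| ${\cal B}$ | 5.4 | 1.5 | 1.2 | 0.08 | 0.4 | 1.2 |
| $C$ | $-0.31$ | $-0.25$ | | | | |
| $S$ | $-0.67$ | | | | | |

Let $\phi_0$ solve the isospin-limit equation $2W_{00}(\phi)=W_{+-}(\phi)$. We choose the Standard-Model-like point $\phi_0+\beta=90^\circ$, with $R_{+-}<0$ and $S_{00}>0$. Eq. (5) then gives $W_{+-}=0.88$, $R_{00}=-0.41$ and $S_{00}=0.88$. The slope of $2W_{00}-W_{+-}$ is

$$
{\cal B}_{+-}S_{+-}-2{\cal B}_{00}S_{00}\approx-6.2\ \text{per radian}.
$$

The last term of Eq. (23) therefore shifts the phase by at most $0.03^\circ$.

A bound follows even if no asymmetry is measured in the rare channels. Using Eq. (6) in Eq. (23) gives $2W_{00}-W_{+-}\le0.025$. Using it in Eq. (21) gives

$$
2W_{00}-W_{+-}\ge-\left(4\sigma\sqrt{{\cal B}_{\pi^0\eta}}+2r\sqrt{{\cal B}_{K^+K^-}}\right)\sqrt{W_{+-}}+\left(2r-\frac{\delta}{m}\right)W_{+-}=-0.074 .
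$$

Up to terms of order $\delta m$, the full quark-mass correction therefore lies in the range

$$
-0.2^\circ\lesssim\tilde\gamma-\phi_0\lesssim0.7^\circ . \tag{24}
$$

For comparison, the same inputs with ${\cal B}(B^+\to\pi^+\pi^0)=5.3$ turn Eq. (19) of ref. [8] into a range of $\pm0.55^\circ$ for mixing alone. The range (24) is somewhat narrower, includes the direct mass insertions, and needs no additional $\Delta I=5/2$ error. If each of the five rare penguin rates in Eq. (23) were measured to $\pm0.1$, their contribution to the error would fall to about $0.1^\circ$.

We have established the order of the remainder but have not bounded its coefficient, which chiral logarithms may enhance. The scale of the leading correction is $(\delta/m)W_{+-}/6.2$ radians, or $0.2^\circ$. This suggests a remainder of roughly $0.1^\circ$, as an estimate only. Electromagnetic effects must be added separately; ref. [12] assigns $0.3^\circ$ to the operators $Q_{7,8}$.

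## 5 Conclusions

Our results are the following.

(1) Eqs. (3), (15) and (16) determine $\gamma$ from $B^0\to PP$ decays for charming penguins of arbitrary size and phase. The shift found in ref. [1] is absent. So are the terms of order $(m_d-m_u)/\Lambda$ which survive in the isospin analysis after correction for $\pi^0$–$\eta$–$\eta'$ mixing.

(2) The remaining strong-interaction error is of order $(m_d-m_u)m_s/\Lambda^2$. At this order a penguin can imitate a change of $\gamma$ in all $\Delta S=0$ channels at once, so further progress with these channels requires dynamical input.

(3) The method needs the mixing-induced asymmetry in $B^0\to\pi^0\pi^0$, recently measured for the first time by Belle II [21]. Present experimental errors are much larger than the corrections discussed here, so the gain is in the ultimate accuracy of the extraction. Branching ratios of the rare channels already bound the quark-mass correction, and their time-dependent asymmetries would allow it to be subtracted.
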